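\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{The closure relation for the lattice equation Q4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adler's equation Q4 is the elliptic member of the Adler--Bobenko--Suris list, and its Lagrangian is a sum of elliptic dilogarithms. Richardson and Vermeeren showed that the closure relation for Lagrangian 2-forms can fail because of branch cuts. They repaired it for the other equations on the list and left Q4 open. We settle this case. For any choice of branches, the action on a cube, corrected by integer fields, is a multiple of $4\pi^2$ on every nonsingular solution. One of these fields is conjugate to the modulus of the elliptic curve, and we show that it cannot be omitted. We also show that the integers can be distributed over the faces of $\Z^N$ so that the 2-form is exactly closed. The main tool is a six-term relation for a holomorphic Lagrangian with values in $\C/4\pi^2\Z$.
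\end{abstract}
\maketitle

\section{Introduction}
For a complex number $T$ with $\Real T<0$, let $\Gamma=2\pi\ii\Z+T\Z$. The odd theta function of $\Gamma$ and the holomorphic elliptic dilogarithm are given by
\begin{equation}\label{eq:theta}
\begin{aligned}
\vt(X)&=e^{-X/2}\prod_{r\geq0}\big(1-e^{X+rT}\big)\big(1-e^{-X+(r+1)T}\big),\\
\Lambda(X)&=\sum_{r\geq0}\Big(\Li_2\big(e^{X+rT}\big)-\Li_2\big(e^{-X+(r+1)T}\big)\Big).
\end{aligned}
\end{equation}
The function $\vt$ is entire with simple zeros on $\Gamma$, whereas $\Lambda$ is multivalued and branched along $\Gamma$. We shall use the normalization
\begin{equation}
\lambda(X)=\Lambda(X)+\frac{X^2}{4}-\frac{\pi^2}{6},\qquad\text{for which}\quad \exp(-\partial_X\lambda)=\vt(X).
\end{equation}

\begin{notation}
We regard $T$ as a variable, but leave it out of the notation. We write $\vt(X\pm Y)$ for $\vt(X+Y)\vt(X-Y)$, and $\wp$ for the Weierstrass function of $\Gamma$. In $\sum_{\mathrm{cyc}}$ and $\prod_{\mathrm{cyc}}$ the triple $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. For a field $U\colon\Z^N\to\C$ and a point $n\in\Z^N$, the values at $n$, $n+e_i$, $n+e_i+e_j$ are denoted by $U$, $U_i$, $U_{ij}$, and so on.
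\end{notation}

A \emph{leg} is a triple $(U,V,A)$ of complex numbers. Its Lagrangian and its leg function are
\begin{equation}\label{eq:L}
L(U,V,A)=-\sum_{\epsilon,\eta\in\{1,-1\}}\lambda(A+\epsilon U+\eta V),\qquad
\Psi(U,V,A)=\exp(\partial_UL)=\frac{\vt(A+U\pm V)}{\vt(A-U\pm V)}.
\end{equation}
Attach a parameter $A_i$ to the $i$th direction of $\Z^N$. Adler's equation Q4~\cite{Adler} is a multi-affine relation between $\wp(U)$, $\wp(U_i)$, $\wp(U_j)$ and $\wp(U_{ij})$, imposed on every face. Its \emph{three-leg form} is
\begin{equation}\label{eq:Q4}
\Psi(U,U_i,A_i)=\Psi(U,U_j,A_j)\,\Psi(U,U_{ij},A_i-A_j),
\end{equation}
see~\cite{ABS,AdlerSuris}. The multi-affine equation is recalled in Section~\ref{sec:Q4}. It is the most general equation on the Adler--Bobenko--Suris list~\cite{ABS}.

\begin{definition}
A leg is \emph{nonsingular} if none of the numbers $2A$ and $A+\epsilon U+\eta V$ lies in $\Gamma$. A solution of Q4 is \emph{nonsingular} if the four edges and two diagonals of each face are nonsingular legs. Here an edge carries the parameter $A_i$ of its direction, and a diagonal carries $A_i-A_j$.
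\end{definition}

\subsection{The closure relation}
Consider the discrete 2-forms
\begin{equation}\label{eq:forms}
\begin{aligned}
\cL_{ij}&=L(U,U_i,A_i)-L(U,U_j,A_j)-L(U,U_{ij},A_i-A_j),\\
\cL^\triangle_{ij}&=L(U,U_i,A_i)-L(U,U_j,A_j)-L(U_i,U_j,A_i-A_j),
\end{aligned}
\end{equation}
known as the trident and the triangle Lagrangian. Summing $\cL$ over the boundary of a cube, and writing $D_k=A_i-A_j$, gives the action
\begin{equation}\label{eq:S}
S=\sum_{\mathrm{cyc}}\Big(L(U_k,U_{ki},A_i)-L(U_k,U_{jk},A_j)-L(U_k,U_{123},D_k)+L(U,U_{ij},D_k)\Big).
\end{equation}
We define $S^\triangle$ from $\cL^\triangle$ in the same way. The \emph{closure relation} of Lobb and Nijhoff~\cite{LobbNijhoff} asserts that the action on a cube vanishes on solutions. It is the variational counterpart of multidimensional consistency, and it is the basic property of a Lagrangian multiform.

\subsection{Branch cuts}
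Bobenko and Suris~\cite{BobenkoSuris} and Xenitidis, Nijhoff and Lobb~\cite{XNL} derived the closure relation for the whole list without keeping track of branches. The derivation in~\cite{BobenkoSuris} rests on an identity between the Lagrangians of the six legs of a face. For Q4 a star-triangle form of this identity arises as a quasi-classical limit of the elliptic beta integral~\cite{BazhanovSergeev}.

Richardson and Vermeeren~\cite{RV} observed that these arguments make implicit assumptions about branches, and gave a solution on which the closure relation is false for the standard ones. They added integer-valued fields to the action and proved that the corrected action is zero for H1, H2, A1, Q1 and Q2, and a multiple of $4\pi^2$ for H3, A2 and Q3. For the last group they found numerical evidence that nonzero multiples occur. They left the closure relation for Q4 open~\cite[Sec.~1]{RV}.

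\begin{remark}
Branches can be avoided by passing to Bloch's real single valued elliptic dilogarithm~\cite{Bloch}, and the star-triangle relation is put in this form in~\cite{BetaQ4}. Our concern is the holomorphic action itself, whose critical points give the three-leg equations.
\end{remark}

\subsection{Summary of results}
The action is a function of twelve variables: the values $U_v$ at the eight vertices, the parameters $A_1,A_2,A_3$, and $T$.

\begin{theorem}[Proof in Section~\ref{sec:closure}]\label{thm:closure}
Fix a nonsingular solution of Q4 on a cube, and choose any branches in~\eqref{eq:S}. There are unique integers $\Theta_v$, $\Xi_i$ and $\Upsilon$ such that all twelve partial derivatives of
\begin{equation}\label{eq:extended}
S+2\pi\ii\Big(\sum_v\Theta_vU_v+\sum_{i=1}^3\Xi_iA_i+\Upsilon T\Big)
\end{equation}
vanish at the solution. The value of~\eqref{eq:extended} at the solution lies in $4\pi^2\Z$. The same holds for $S^\triangle$.
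\end{theorem}

The field $\Upsilon$ has no counterpart for the other equations on the list, since they have no modulus. The next result shows that neither it nor the multiple of $4\pi^2$ can be dropped.

\begin{theorem}[Proof in Section~\ref{sec:sharp}]\label{thm:sharp}
Let $T$ be real, let $(A_1,A_2,A_3)=(\ii/2,\ii,-\ii)$, and use the principal branch of $\Li_2$ throughout~\eqref{eq:S}. Then both $\Upsilon$ and the value of~\eqref{eq:extended} are unbounded on the set of nonsingular solutions. In particular, if the term $2\pi\ii\Upsilon T$ is omitted, the closure relation fails even modulo $4\pi^2$.
\end{theorem}

If the integers are attached to faces instead of cubes, the 2-form can be made exactly closed. To state this we need the following notion.

\begin{definition}\label{def:K}
For a given list of variables, let $\K$ be the group of functions $2\pi\ii\,\ell+4\pi^2m$, where $\ell$ is a linear form with integer coefficients and $m\in\Z$. A \emph{determination} of an expression in $\lambda$ is a germ obtained by choosing branches and adding an element of $\K$. We write $f\equiv g$ if $f$ and $g$ have the same determinations.
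\end{definition}

\begin{theorem}[Proof in Section~\ref{sec:closure}]\label{thm:exact}
Let $U$ be a nonsingular solution of Q4 on $\Z^N$. On each face one can choose a determination of $\cL$, involving only the variables of that face, such that the action on every cube vanishes at the solution together with all its first partial derivatives. In particular, the action on every closed surface is zero.
\end{theorem}

In Section~\ref{sec:basic} we define a holomorphic function $\widehat\lambda$ with values in $\C/4\pi^2\Z$. In Section~\ref{sec:six} we prove a version of the six-term identity of~\cite{BobenkoSuris} which holds for all branches (Theorem~\ref{thm:six}), and which gives a functional equation for $\widehat\lambda$. The theorems above are deduced from this identity. As in~\cite{RV}, we deform a given solution to a simple one. Ours is a solution supported at points of order four on the elliptic curve, which exists for all values of the parameters and the modulus.

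\section{Definition and basic properties of $\widehat\lambda$}\label{sec:basic}
Near $Y=2\pi\ii m$, the principal branch of $\Li_2(e^Y)$ is the sum of $-(Y-2\pi\ii m)\log(2\pi\ii m-Y)$ and a holomorphic function. Hence, any two branches of $\Li_2(e^Y)$ differ by an element of $\K$. The same is then true for $\Lambda$, $\lambda$ and $L$, where we always use the principal branch for all but finitely many terms of~\eqref{eq:theta}.

For a germ $f$ in the variables $X_1,\dots,X_m$, one of which is $T$, let
\begin{equation}
\widehat f=f-\sum_{s=1}^mX_s\,\partial_sf.
\end{equation}
This operation commutes with linear substitutions and takes $\K$ to $4\pi^2\Z$. It follows that
\begin{equation}
\widehat\lambda(X)=\sum_{r\geq0}\Big(F(X+rT)-F(-X+(r+1)T)\Big)-\frac{X^2}{4}-\frac{\pi^2}{6},\qquad F(Y)=\Li_2(e^Y)+Y\log(1-e^Y),
\end{equation}
is a single valued holomorphic function of $(X,T)$, for $X\notin\Gamma$, with values in $\C/4\pi^2\Z$.

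\begin{remark}
Up to an elementary term, $F$ is Neumann's lift of the Rogers dilogarithm~\cite{Neumann,Zagier}. We follow the usual procedure for proving relations between such lifts, which is to show that the differential vanishes and, separately, that the choice of logarithms does not matter (see e.g.~\cite{Zickert}).
\end{remark}

\subsection{Flat points}
\begin{definition}
An expression $f$ is \emph{flat} at a point $z$ if some determination of $f$ vanishes at $z$ together with its first partial derivatives.
\end{definition}

\begin{lemma}\label{lemma:flat}
The expression $f$ is flat at $z$ if and only if $\partial_sf(z)\in2\pi\ii\Z$ for all $s$ and $\widehat f(z)\in4\pi^2\Z$.
\end{lemma}
\begin{proof}
The first order Taylor polynomial of $f$ at $z$ is $\widehat f(z)+\sum_s\partial_sf(z)X_s$, and $f$ is flat exactly when this polynomial lies in $\K$.
\end{proof}

The flat points are thus the points where the single valued holomorphic functions $\exp(\partial_sf)$ and $\exp(\widehat f/2\pi\ii)$ all equal $1$, so they form a closed analytic set. Flatness is preserved by sums. It is also preserved by pullback along an affine map with integer matrix whose constant terms lie in $2\pi\ii\Z$, since such a pullback takes $\K$ into $\K$.

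\subsection{Inversion, translation and duplication}
Let
\begin{equation}
\beta(X)=\frac{\pi^2}{6}+\frac12(X-\pi\ii)^2.
\end{equation}
If $T$ is real and $\Imag X\notin2\pi\Z$, the principal branch of $\Lambda$ is holomorphic near $(X,T)$. It has period $2\pi\ii$ in $X$.

\begin{lemma}\label{lemma:principal}
Near a point with $T$ real, $0<\Imag X<2\pi$ and $0<\Imag A<\pi$, the principal branch satisfies
\begin{gather}
\Lambda(X)+\Lambda(-X)=-\beta(X),\qquad \Lambda(X+T)-\Lambda(X)=\beta(X),\label{eq:inv}\\
\Lambda(2A)=2\big(\Lambda(A)+\Lambda(A+\pi\ii)+\Lambda(A+T/2)+\Lambda(A+\pi\ii+T/2)\big).\label{eq:dup}
\end{gather}
The identities~\eqref{eq:inv} hold modulo $\K$ for all $X\notin\Gamma$.
\end{lemma}
\begin{proof}
Both series in~\eqref{eq:inv} telescope, and $\Li_2(e^X)+\Li_2(e^{-X})=-\beta(X)$ by the inversion formula. For~\eqref{eq:dup}, apply $\Li_2(w^2)=2\Li_2(w)+2\Li_2(-w)$ to each term of $\Lambda(2A)$ and separate even and odd $r$. The last claim follows by analytic continuation.
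\end{proof}

\begin{lemma}\label{lemma:sym}
The Lagrangian $L(U,V,A)$ is symmetric in $U$ and $V$ and even in each of them. Moreover,
\begin{gather}
L(U,V,-A)\equiv-L(U,V,A),\qquad \lambda(-2A)\equiv-\lambda(2A),\label{eq:odd}\\
L(U+2\pi\ii,V,A)\equiv L(U,V,A),\qquad L(U+T,V,A)\equiv L(U,V,A)-2A(2U+T).\label{eq:shift}
\end{gather}
\end{lemma}
\begin{proof}
The first statement is clear from~\eqref{eq:L}. By~\eqref{eq:inv} we have $\lambda(X)+\lambda(-X)\equiv\pi\ii X$, which gives~\eqref{eq:odd}. Next, write
\begin{equation}\label{eq:Lexpanded}
L(U,V,A)=-\sum_{\epsilon,\eta}\Lambda(A+\epsilon U+\eta V)-A^2-U^2-V^2+\frac{2\pi^2}{3}.
\end{equation}
Replacing $U$ by $U+2\pi\ii$ adds $-4\pi\ii U+4\pi^2\in\K$. Replacing $U$ by $U+T$ adds, modulo $\K$,
\begin{equation}\label{eq:Tshift}
\sum_\eta\big(\beta(A-U+\eta V-T)-\beta(A+U+\eta V)\big)-T(2U+T)=-(2U+T)(2A-2\pi\ii).
\end{equation}
This proves~\eqref{eq:shift}.
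\end{proof}

\section{The equation Q4}\label{sec:Q4}
The facts in this section are standard~\cite{ABS,AdlerSuris}, where they are stated using the Weierstrass $\sigma$-function. This differs from $\vt$ by an exponential factor which cancels in~\eqref{eq:Q4}. We include proofs to fix the conventions.

It is convenient to treat the six legs of a face symmetrically. Consider variables $U_0,U_1,U_2,U_3$ and parameters satisfying
\begin{equation}
A_1+A_2+A_3=0,\qquad 2A_i\notin\Gamma.
\end{equation}
The pairs $\{0,i\}$ and $\{j,k\}$ are legs with parameter $A_i$. Each vertex $v$ then meets one leg with each parameter. Let $v_i$ be the other end of the leg at $v$ with parameter $A_i$, and define
\begin{equation}
\Pi_v=\prod_{i=1}^3\Psi(U_v,U_{v_i},A_i),\qquad
Q_v=\frac{\prod_i\vt(A_i+U_v\pm U_{v_i})-\prod_i\vt(A_i-U_v\pm U_{v_i})}{\vt(2U_v)}.
\end{equation}
Since $\Psi(U,V,-A)=\Psi(U,V,A)^{-1}$, equation~\eqref{eq:Q4} is the equation $\Pi_0=1$ for the data
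\begin{equation}\label{eq:face}
(U,U_i,U_j,U_{ij};\,A_i,-A_j,A_j-A_i).
\end{equation}

Recall that $\vt(X+2\pi\ii)=-\vt(X)$ and $\vt(X+T)=-e^{-X-T/2}\vt(X)$. Let $W$ be the space of even entire functions with period $2\pi\ii$ satisfying $f(X+T)=e^{-2X-T}f(X)$. It is spanned by $\vt^2$ and $\vt^2\wp$.

\begin{lemma}\label{lemma:Q}
Each $Q_v$ lies in $W$ as a function of each of $U_0,\dots,U_3$, and $Q_0=Q_1=Q_2=Q_3$.
\end{lemma}
\begin{proof}
It is enough to prove the first claim for $Q_0$, and it is clear for the variables $U_1$, $U_2$ and $U_3$. As a function of $U_0$, the numerator is odd and has the same multipliers as $\vt(U_0)^6$, because $\sum A_i=0$. It therefore vanishes on $\frac12\Gamma$. The denominator is odd, has simple zeros on $\frac12\Gamma$, and has the multipliers of $\vt(U_0)^4$. Hence, the quotient lies in $W$.

For $U_1=A_1+U_0$ one of the two products vanishes in each of $Q_0$ and $Q_1$, and we find
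\begin{equation}\label{eq:restrict}
Q_0=Q_1=\vt(2A_1)\,\vt(A_2-U_0\pm U_2)\,\vt(A_3-U_0\pm U_3).
\end{equation}
As both functions are even in $U_0$, they also agree for $U_1=A_1-U_0$. For generic $U_0$ we have $\wp(A_1+U_0)\neq\wp(A_1-U_0)$, and an element of $W$ is determined by its values at two such points. Thus $Q_0=Q_1$, and similarly $Q_0=Q_2=Q_3$.
\end{proof}

We denote the common value by $Q$. The multi-affine form of Q4 is the equation $Q=0$. We call a nonsingular solution \emph{regular} if $2U_v\notin\Gamma$ for all $v$.

\begin{corollary}\label{cor:Q}
Fix the parameters, and suppose that the six legs are nonsingular.
\begin{enumerate}
\item For any vertex $v$, we have $Q=0$ if and only if $\Pi_v-1$, as a function of $U_v$, vanishes to higher order than $\vt(2U_v)$ at the given point. In particular, $Q=0$ implies that $\Pi_v=1$ for all $v$, and for $2U_v\notin\Gamma$ it is equivalent to $\Pi_v=1$.
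\item The regular solutions are dense in the nonsingular ones.
\end{enumerate}
\end{corollary}
\begin{proof}
Near the given point, $Q$ is the product of $(\Pi_v-1)/\vt(2U_v)$ and a nowhere vanishing function. This proves (1). By~\eqref{eq:restrict}, $Q$ does not vanish identically on any hyperplane $U_0=\mathrm{const}$, and by symmetry the same holds for the other vertices. Since the zero set of $Q$ has pure codimension one, (2) follows.
\end{proof}

\section{The six-term relation}\label{sec:six}
We keep the notation of Section~\ref{sec:Q4}. Consider the function
\begin{equation}
R=\sum_{\mathrm{cyc}}\Big(L(U_0,U_i,A_i)+L(U_j,U_k,A_i)+\lambda(2A_i)\Big)
\end{equation}
of the seven variables $U_0,\dots,U_3,A_1,A_2,T$. Note that $\exp(\partial_{U_v}R)=\Pi_v$.

\begin{theorem}\label{thm:six}
The function $R$ is flat at every nonsingular solution of $Q=0$. In particular, every such solution satisfies
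\begin{equation}
\sum_{\mathrm{cyc}}\sum_{\epsilon,\eta}\Big(\widehat\lambda(A_i+\epsilon U_0+\eta U_i)+\widehat\lambda(A_i+\epsilon U_j+\eta U_k)\Big)=\sum_{i=1}^3\widehat\lambda(2A_i)\quad\text{in }\C/4\pi^2\Z.
\end{equation}
\end{theorem}

Let $P$ be the set of $p=(A_1,A_2,T)$ with $\Real T<0$ and $2A_1,2A_2,2A_3\notin\Gamma$. It is the complement of a hypersurface in a connected domain, so it is connected. Let $Z$ be the set of regular solutions with parameters in $P$, and let $Z_p$ be its fiber over $p$.

\subsection{A special solution}
For $p\in P$, let $z(p)$ be the point given by
\begin{equation}\label{eq:special}
U_0=T/4+\pi\ii,\qquad U_1=U_2=U_3=T/4.
\end{equation}
Each of the numbers $A_i+\epsilon U_v+\eta U_{v_i}$ lies in $A_i+\frac12\Gamma$, so all six legs are nonsingular. Moreover, $2U_v\notin\Gamma$ for all $v$.

\begin{lemma}\label{lemma:special}
For every $p\in P$, the point $z(p)$ lies in $Z$, and $R$ is flat at $z(p)$.
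\end{lemma}
\begin{proof}
Flatness implies that $\Pi_v=1$, so it is enough to prove the second claim. Since flatness is an analytic condition and $P$ is connected, we need only check it for $p$ in some nonempty open set.

Let $B_1=A_1$, $B_2=-A_2$ and $B_3=-A_3$, so that $B_1=B_2+B_3$. We work near a point where $T$ is real and $0<\Imag B_i<\pi$ for all $i$, and we use principal branches. By~\eqref{eq:odd}, a determination of $R$ is given by
\begin{equation}
R^\circ=M_1-M_2-M_3,\qquad M_i=L(U_0,U_i,B_i)+L(U_j,U_k,B_i)+\lambda(2B_i).
\end{equation}

We first compute the value of $R^\circ$ at $z(p)$. Let $B=B_i$ and $Y=B-T/2$. Modulo $2\pi\ii$, the eight arguments of $\Lambda$ in the two Lagrangians of $M_i$ are $B$ and $B+\pi\ii$, each occurring twice, together with $Y$, $Y+T$, $Y+\pi\ii$ and $Y+\pi\ii+T$. By Lemma~\ref{lemma:principal}, the eight values of $\Lambda$ add up to
\begin{equation}
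\Lambda(2B)-\beta(Y)-\beta(Y+\pi\ii)=\Lambda(2B)-Y^2+\pi\ii Y+\frac{\pi^2}{6}.
\end{equation}
We also have $U_0^2+U_1^2+U_2^2+U_3^2=T^2/4+\pi\ii T/2-\pi^2$. Inserting this in~\eqref{eq:Lexpanded} gives
\begin{equation}
M_i=-B_iT-\pi\ii B_i+2\pi^2,\qquad\text{and hence}\qquad R^\circ=-2\pi^2.
\end{equation}

We next compute the derivatives. Differentiating~\eqref{eq:Lexpanded} and using $\partial_X\Lambda(X+T)-\partial_X\Lambda(X)=X-\pi\ii$, we obtain
\begin{equation}
\partial_UL(U,V,B)=\begin{cases}
-B+\pi\ii&\text{at }(U,V)=(T/4,\,T/4),\\
-B&\text{at }(U,V)=(T/4,\,T/4+\pi\ii),\\
-B-2\pi\ii&\text{at }(U,V)=(T/4+\pi\ii,\,T/4).
\end{cases}
\end{equation}
It follows that at $z(p)$ we have
\begin{equation}
\partial_{U_0}R^\circ=2\pi\ii,\qquad\partial_{U_1}R^\circ=-2\pi\ii,\qquad\partial_{U_2}R^\circ=\partial_{U_3}R^\circ=0.
\end{equation}

The determination $R^\circ-2\pi\ii(U_0-U_1)$ therefore vanishes at $z(p)$, together with its four $U$-derivatives, for all $p$ in an open set. Differentiating the identity with respect to $p$ shows that the derivatives in $A_1$, $A_2$ and $T$ vanish as well.
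\end{proof}

\subsection{Deforming a solution}
Suppose that $2U_0\notin\Gamma$. The function $U_3\mapsto\Psi(U_0,U_3,A_3)$ is even and elliptic, with zeros at $\pm(U_0+A_3)$ and poles at $\pm(U_0-A_3)$. These do not cancel, since $2U_0,2A_3\notin\Gamma$. It is therefore a nonconstant M\"obius function of $\wp(U_3)$, and it is unramified outside $\frac12\Gamma$. Consequently, $Z$ is a manifold with local coordinates $(U_0,U_1,U_2,p)$. Moreover, a regular solution is determined by these coordinates up to replacing $U_3$ by $\pm U_3+\gamma$ with $\gamma\in\Gamma$.

\begin{lemma}\label{lemma:local}
The flat points of $R$ form an open and closed subset of each fiber $Z_p$.
\end{lemma}
\begin{proof}
On $Z$ the derivatives $\partial_{U_v}R$ lie in $2\pi\ii\Z$. Near a given point of $Z$ we can thus choose a determination for which they vanish on $Z$. In the local coordinates, the restriction of this determination to $Z$ is a function $g(p)$ of $p$ alone. By the chain rule, its derivatives in $A_1$, $A_2$ and $T$ agree with those of $g$ at the points of $Z$. Its first order Taylor polynomial at a point of $Z$ hence depends only on $p$, and so does the question of whether this polynomial lies in $\K$.
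\end{proof}

\begin{lemma}\label{lemma:lifts}
The set $Z$ and the set of flat points of $R$ are invariant under $U_v\mapsto-U_v$, $U_v\mapsto U_v+2\pi\ii$ and $U_v\mapsto U_v+T$, for each vertex $v$.
\end{lemma}
\begin{proof}
For $Z$ this follows from Lemma~\ref{lemma:Q}. Let $g$ be one of the three maps. Pullback by $g$ preserves $\K$, so it suffices to show that $R\circ g\equiv R$. For the first two maps this is immediate from Lemma~\ref{lemma:sym}. For the third, the three legs at $v$ contribute $-2(A_1+A_2+A_3)(2U_v+T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Fix $p\in P$, and let $\Omega\subset\C^3$ be the image of $Z_p$ under the projection to $(U_0,U_1,U_2)$. We claim that $\Omega$ is connected. Let $\Omega_0$ be the set of points where $2U_0,2U_1,2U_2\notin\Gamma$ and the three legs between these vertices are nonsingular. This set is connected. On it, the equation $\Pi_0=1$ defines $\wp(U_3)$ as a holomorphic map to the Riemann sphere. A point of $\Omega_0$ lies in $\Omega$ if and only if $\wp(U_3)$ avoids the values of $\wp$ on $\frac12\Gamma$ and the six values
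\begin{equation}
\wp(U_0\pm A_3),\qquad\wp(U_1\pm A_2),\qquad\wp(U_2\pm A_1).
\end{equation}
Thus $\Omega_0\setminus\Omega$ is an analytic subset of $\Omega_0$. It is a proper subset by Lemma~\ref{lemma:special}, which proves the claim.

The projection $Z_p\to\Omega$ is open, and by Lemma~\ref{lemma:lifts} each of its fibers consists either entirely of flat points or entirely of non-flat points. By Lemma~\ref{lemma:local}, the images of these two kinds of points are disjoint open sets covering $\Omega$. The first is nonempty by Lemma~\ref{lemma:special}. Hence, $R$ is flat at every regular solution. Since flatness is a closed condition, Corollary~\ref{cor:Q}(2) extends this to all nonsingular solutions. The relation for $\widehat\lambda$ is the statement that $\widehat R=0$ in $\C/4\pi^2\Z$.
\end{proof}

\section{Proof of Theorems~\ref{thm:closure} and~\ref{thm:exact}}\label{sec:closure}
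We return to the notation of the introduction, so that $A_1$, $A_2$ and $A_3$ are independent and $D_k=A_i-A_j$. Note that $D_1+D_2+D_3=0$.

\subsection{A single cube}
We first recall the tetrahedron property~\cite{ABS}.

\begin{lemma}\label{lemma:tet}
For a nonsingular solution on a cube, both
\begin{equation}\label{eq:tet}
(U_{123},U_1,U_2,U_3;\,D_1,D_2,D_3)\qquad\text{and}\qquad(U,U_{23},U_{31},U_{12};\,D_1,D_2,D_3)
\end{equation}
are nonsingular solutions of $Q=0$.
\end{lemma}
\begin{proof}
All the legs involved are diagonals of faces, so they are nonsingular. The three-leg products at $U_{123}$ of the three faces containing this vertex satisfy
\begin{equation}
\prod_{\mathrm{cyc}}\frac{\Psi(U_{123},U_{jk},A_i)}{\Psi(U_{123},U_{ki},A_j)\,\Psi(U_{123},U_k,D_k)}=\prod_{k=1}^3\Psi(U_{123},U_k,D_k)^{-1}.
\end{equation}
By Corollary~\ref{cor:Q}(1), each factor on the left differs from $1$ by a function of $U_{123}$ which vanishes to higher order than $\vt(2U_{123})$. This property is preserved by products and inverses. Applying the corollary again gives the first claim. The second is proved in the same way at the vertex $U$.
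\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Let $R_{\mathrm{odd}}$ and $R_{\mathrm{even}}$ be the function $R$ evaluated on the first and the second tuple in~\eqref{eq:tet}, and let $R_k$ be $R$ evaluated on the face~\eqref{eq:face}. All five are flat at the solution by Theorem~\ref{thm:six}. We have
\begin{equation}
R_{\mathrm{odd}}=\sum_{\mathrm{cyc}}\Big(L(U_{123},U_k,D_k)+L(U_i,U_j,D_k)+\lambda(2D_k)\Big),
\end{equation}
and by~\eqref{eq:odd},
\begin{multline}
R_k\equiv L(U,U_i,A_i)+L(U_j,U_{ij},A_i)-L(U,U_j,A_j)-L(U_i,U_{ij},A_j)\\
-L(U,U_{ij},D_k)-L(U_i,U_j,D_k)+\lambda(2A_i)-\lambda(2A_j)-\lambda(2D_k).
\end{multline}
In the sum $R_1+R_2+R_3+R_{\mathrm{odd}}$, the edges at $U$, the diagonals joining $U_1$, $U_2$ and $U_3$, and the terms $\lambda(2A_i)$ and $\lambda(2D_k)$ all cancel. Comparing the remaining terms with~\eqref{eq:S} and~\eqref{eq:forms}, we obtain
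\begin{equation}
S\equiv-R_1-R_2-R_3-R_{\mathrm{odd}},\qquad S^\triangle\equiv S+R_{\mathrm{odd}}-R_{\mathrm{even}}.
\end{equation}
Hence, $S$ and $S^\triangle$ are flat. By Lemma~\ref{lemma:flat}, the twelve partial derivatives of $S$ lie in $2\pi\ii\Z$, and this determines the integers $\Theta_v$, $\Xi_i$ and $\Upsilon$. The value of~\eqref{eq:extended} is then $\widehat S\in4\pi^2\Z$. The same argument applies to $S^\triangle$.
\end{proof}

\subsection{The whole lattice}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix a determination of $L$ on every edge of $\Z^N$, and write $\psi$ for the derivative of $L$ in its first argument. On a face with directions $i<j$, the two numbers
\begin{equation}\label{eq:additive}
\begin{gathered}
\psi(U,U_i,A_i)-\psi(U,U_j,A_j)-\psi(U,U_{ij},A_i-A_j),\\
\psi(U_{ij},U_j,A_i)-\psi(U_{ij},U_i,A_j)-\psi(U_{ij},U,A_i-A_j)
\end{gathered}
\end{equation}
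lie in $2\pi\ii\Z$ by Corollary~\ref{cor:Q}(1). We are free to add integer multiples of $2\pi\ii U$ and $2\pi\ii U_{ij}$ to $L(U,U_{ij},A_i-A_j)$, so we can arrange that both numbers are zero. This defines $\cL_{ij}$ on every face, and we put $\cL_{ji}=-\cL_{ij}$, which is allowed by~\eqref{eq:odd}. We regard $\cL$ as a cubical 2-cochain with values in germs at the solution. Its coboundary on a cube is a determination of $S$.

By~\eqref{eq:S}, each of $\partial S/\partial U_k$ and $\partial S/\partial U_{ij}$ is, up to sign, one of the numbers~\eqref{eq:additive}. Each of $\partial S/\partial U$ and $\partial S/\partial U_{123}$ is, up to sign, a sum of three of them. All eight derivatives thus vanish. Since $S$ is flat, its first order Taylor polynomial on a cube $c$ with directions $i,j,k$ has the form
\begin{equation}
2\pi\ii\big(\xi_i(c)A_i+\xi_j(c)A_j+\xi_k(c)A_k+\upsilon(c)T\big)+4\pi^2m(c)
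\end{equation}
with integer coefficients. Put $\xi_l(c)=0$ if $l$ is not a direction of $c$. As $S$ is a coboundary, $\xi_1,\dots,\xi_N$, $\upsilon$ and $m$ are integral 3-cocycles.

The cubical complex $\Z^N$ is contractible, so $\upsilon$ and $m$ are coboundaries of integral 2-cochains. The cochains supported on cells having $l$ as a direction form a subcomplex. It is a product of copies of the cochain complex of $\Z^{N-1}$ shifted by one degree, so it is exact in degree 3. Hence, $\xi_l$ is the coboundary of an integral 2-cochain supported on faces having $l$ as a direction.

Together these 2-cochains assign to each face with directions $i,j$ an element of
\begin{equation}
2\pi\ii(\Z A_i+\Z A_j+\Z T)+4\pi^2\Z.
\end{equation}
Subtracting these elements from $\cL$ gives the required determinations. The last claim follows because every closed surface is the boundary of a finite integral combination of cubes.
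\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
Let $z$ be the point with $U=U_{123}=T/4+\pi\ii$ and with the value $T/4$ at the other six vertices. Every face contains exactly one of the vertices $U$ and $U_{123}$. By Lemmas~\ref{lemma:Q} and~\ref{lemma:special}, $z$ is therefore a nonsingular solution. It remains one if we add an element of $\Gamma$ to $U_1$. At all these points no argument of $\Lambda$ in~\eqref{eq:S} has imaginary part in $2\pi\Z$, so the principal branch of $S$ is holomorphic there. The terms of $S$ containing $U_1$ are
\begin{equation}\label{eq:U1}
L(U_1,U_{12},A_2)-L(U_1,U_{31},A_3)-L(U_1,U_{123},A_2-A_3).
\end{equation}
We write $\Theta$ for the integer field at the vertex $U_1$.

\subsection{The multiple of $4\pi^2$}
Let $h$ be the map $U_1\mapsto U_1+2\pi\ii$. Since $\Lambda$ is periodic, \eqref{eq:Lexpanded} and~\eqref{eq:U1} give
\begin{equation}
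S\circ h^m=S+4\pi\ii mU_1-4\pi^2m^2.
\end{equation}
Using that $\partial_{U_1}S(z)=-2\pi\ii\Theta(z)$, we obtain
\begin{equation}
\widehat S(h^mz)=\widehat S(z)+4\pi^2\big(m^2-m\Theta(z)\big).
\end{equation}
This is the value of~\eqref{eq:extended} at $h^mz$, and it is unbounded in $m$.

\subsection{The field $\Upsilon$}
Let $g$ be the map $U_1\mapsto U_1+T$, and let $\nu(X)=\lfloor\Imag X/2\pi\rfloor$. By periodicity and~\eqref{eq:inv},
\begin{equation}
\Lambda(X+T)-\Lambda(X)=\beta\big(X-2\pi\ii\nu(X)\big)=\beta(X)-2\pi\ii\nu(X)X+\mathrm{const}.
\end{equation}
Combining this with~\eqref{eq:Tshift}, we see that
\begin{equation}
L(U+T,V,A)-L(U,V,A)+2A(2U+T)
\end{equation}
is an element of $\K$ which depends only on the four integers $\nu(A+\epsilon U+\eta V)$. Its coefficient of $2\pi\ii U$ is $2+\sum_{\epsilon,\eta}\nu(A+\epsilon U+\eta V)$.

Since $T$ is real, these integers are the same at all the points $g^mz$. For the three legs in~\eqref{eq:U1} the parameters are $\ii$, $-\ii$ and $2\ii$, and the coefficients are $2$, $-2$ and $0$. The terms $2A(2U_1+T)$ cancel in~\eqref{eq:U1}. Hence, near every $g^mz$ the function $S\circ g-S$ is one and the same element of $\K$, and its coefficient of $2\pi\ii U_1$ is $4$. Let $c$ be its coefficient of $2\pi\ii T$.

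Write $\Theta_m$ and $\Upsilon_m$ for the values of the fields at $g^mz$. Differentiating $S\circ g-S$ with respect to $U_1$ and $T$ gives
\begin{equation}
\Theta_{m+1}=\Theta_m-4,\qquad\Upsilon_{m+1}+\Theta_{m+1}=\Upsilon_m-c.
\end{equation}
The sequence $\Upsilon_m$ thus has constant second difference $4$, so it is unbounded. Finally, if $\Upsilon\neq0$, then $2\pi\ii\Upsilon T$ is not real. Removing it from~\eqref{eq:extended} therefore leaves a value outside $4\pi^2\Z$. This proves Theorem~\ref{thm:sharp}.\qed

\begin{thebibliography}{99}
\bibitem{Adler} V.~E. Adler, \emph{B\"acklund transformation for the Krichever--Novikov equation}, Int. Math. Res. Not. 1998, no.~1, 1--4.
\bibitem{ABS} V.~E. Adler, A.~I. Bobenko and Yu.~B. Suris, \emph{Classification of integrable equations on quad-graphs. The consistency approach}, Comm. Math. Phys. 233 (2003), 513--543.
\bibitem{AdlerSuris} V.~E. Adler and Yu.~B. Suris, \emph{Q4: integrable master equation related to an elliptic curve}, Int. Math. Res. Not. 2004, no.~47, 2523--2553.
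\bibitem{BazhanovSergeev} V.~V. Bazhanov and S.~M. Sergeev, \emph{A master solution of the quantum Yang--Baxter equation and classical discrete integrable equations}, Adv. Theor. Math. Phys. 16 (2012), 65--95.
\bibitem{Bloch} S.~Bloch, \emph{Higher regulators, algebraic $K$-theory, and zeta functions of elliptic curves}, CRM Monograph Series 11, Amer. Math. Soc., 2000.
\bibitem{BobenkoSuris} A.~I. Bobenko and Yu.~B. Suris, \emph{On the Lagrangian structure of integrable quad-equations}, Lett. Math. Phys. 92 (2010), 17--31.
\bibitem{BetaQ4} \emph{The elliptic beta integral, the Bethe ansatz, and Q4}, preprint, arXiv:2612.50275.
\bibitem{LobbNijhoff} S.~Lobb and F.~Nijhoff, \emph{Lagrangian multiforms and multidimensional consistency}, J. Phys. A 42 (2009), 454013.
\bibitem{Neumann} W.~D. Neumann, \emph{Extended Bloch group and the Cheeger--Chern--Simons class}, Geom. Topol. 8 (2004), 413--474.
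\bibitem{RV} J.~J. Richardson and M.~Vermeeren, \emph{Discrete Lagrangian multiforms for ABS equations I: quad equations}, SIGMA 21 (2025), 058, arXiv:2501.13012.
\bibitem{XNL} P.~Xenitidis, F.~Nijhoff and S.~Lobb, \emph{On the Lagrangian formulation of multidimensionally consistent systems}, Proc. R. Soc. A 467 (2011), 3295--3317.
\bibitem{Zagier} D.~Zagier, \emph{The dilogarithm function}, in Frontiers in number theory, physics, and geometry II, Springer, 2007, 3--65.
\bibitem{Zickert} C.~K. Zickert, \emph{Holomorphic polylogarithms and Bloch complexes}, arXiv preprint, 2019.
\end{thebibliography}

\end{document}
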